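\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dis}{\mathfrak d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{The local classification of $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature for all $n$, $m$ and $\rho$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify locally the $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature in every dimension $n\geq4$, with no restriction on $m$ or $\rho$. Besides the analogues of the known four-dimensional metrics, the list contains families that exist only for special values of $(n,m,\rho)$. Two of them give complete examples in odd dimensions. Another consists of quasi-Einstein metrics with $n=4k+1$ and $m=1-3k$ that have five distinct Ricci eigenvalues. For $m\neq2-n$ these are the only exceptions to the bound of three eigenvalues. For $m=2-n$ we show that the metric is conformal to an Einstein multiply warped product over a space form.
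\end{abstract}

\section{Introduction}

A \emph{quasi-Einstein manifold} is a Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
\begin{equation}\label{qe}
Rc+\nabla df-\mu\,df\otimes df=\Lambda g
\end{equation}
for constants $\mu$ and $\Lambda$. Gradient Ricci solitons correspond to $\mu=0$. When $1/\mu$ is an integer greater than one, (\ref{qe}) describes the bases of Einstein warped products \cite{Be,HPW}. We study the following extension, due to G.~Huang and Y.~Wei \cite{HW}, in which we also admit $m=\infty$.

\begin{definition}
Let $m\in(\mathbb R\setminus\{0\})\cup\{\infty\}$ and $\rho\in\mathbb R$. We say that $(M^n,g,f)$ is $(m,\rho)$-quasi-Einstein if (\ref{qe}) holds with $\mu=1/m$ and $\Lambda=\rho R+\lambda$, where $R$ is the scalar curvature and $\lambda$ is a constant.
\end{definition}

Solutions of (\ref{qe}) with harmonic Weyl tensor $W$ were studied by G.~Catino \cite{Ca} and by C.~He, P.~Petersen and W.~Wylie \cite{HPW}, who assumed in addition that radial components of $W$ vanish. J.~Kim \cite{K1} dispensed with this assumption for four-dimensional Ricci solitons. J.~Shin \cite{Sh} then classified the $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature when
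\[
n=4,\qquad m\notin\{\pm1,-2,\infty\},\qquad \rho\notin\{\tfrac14,\tfrac16\}.
\]
In higher dimensions, Ricci solitons were treated by F.~Li \cite{L1} and Kim \cite{K2}. V.~Borges, M.~Hor\'acio and J.~P.~dos Santos \cite{BHS} obtained a multiply warped structure with at most two fibers when $\mu=0$ and $\Lambda$ is a function. The closest work to ours is that of H.-D.~Cao, F.~Li and J.~Siene \cite{CLS}, who gave local and global classifications for $n\geq5$, $\rho=0$ and $m>1$. They use $m>1$ to show that $Rc$ has at most three eigenvalues, and they remark that similar arguments apply to $(m,\rho)$-quasi-Einstein metrics.

Our purpose is to remove all restrictions on $n$, $m$ and $\rho$. Throughout, $\mu=1/m$, and $g_i$ $(i\geq1)$ denotes a metric on an $n_i$-dimensional manifold $N_i$ with $Rc(g_i)=\kappa_ig_i$ for a constant $\kappa_i$. Thus $\kappa_i=0$ if $n_i=1$. A prime denotes $d/ds$, and a dot denotes $d/dt$ or $d/dx$.

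\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\geq4$, be an $(m,\rho)$-quasi-Einstein manifold with harmonic Weyl curvature. Completeness is not assumed. Near each point of an open dense set, after scaling $g$ and adding a constant to $f$, the pair $(g,f)$ is of one of the types {\rm(i)--(ix)} if $m\neq2-n$, and of type {\rm(i)} or {\rm(x)} if $m=2-n$.

\smallskip
{\rm(i)} $g$ is Einstein and $f$ is constant.

\smallskip
{\rm(ii)} $g=ds^2+h(s)^2g_1$ and $f=f(s)$, where $h,f$ solve the equations (\ref{one}) below.

\smallskip
{\rm(iii)} $g=(ds^2+h(s)^2g_1)+g_2$ is a product of two Einstein metrics, and for a constant $c\neq0$,
\[
h''=-\mu ch,\qquad f'=ch/h',\qquad \kappa_1=(n_1-1)(h'^2+\mu ch^2),\qquad \kappa_2=c(1+\mu n_1).
\]

{\rm(iv)} $\rho=0$, $m\neq\pm1$, $\kappa_1=\kappa_2=0$, $g=ds^2+s^{2a_1}g_1+s^{2a_2}g_2$ and $f=-a_0\ln s$, where $a_0\neq0$, $a_1\neq a_2$ and
\[
a_1+a_2=1+\mu a_0,\qquad n_1a_1+n_2a_2=1-a_0,\qquad (n-1)a_1a_2=(\mu-1)a_0 .
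\]

{\rm(v)} $m=1$ and
\[
g=\frac1{a+bt^2}\Big(\frac{dt^2}{F}+t^2g_1+g_2\Big),\qquad e^{-2f}=\frac F{a+bt^2},
\]
where $t\dot F+\big(n_1-1-\frac{(n-1)bt^2}{a+bt^2}\big)F=\kappa_1-\kappa_2t^2$. Here $a,b$ are constants, and $ab=0$ unless $\rho=\frac2{3(n-1)}$.

\smallskip
{\rm(vi)} $m=-1$, $\rho=0$, $n_1,n_2\geq2$, $\kappa_1=\kappa_2=0$ and
\[
g=\frac{dx^2}P+e^{2(n_2-1)x}g_1+e^{-2(n_1-1)x}g_2,\qquad f=(n_2-n_1)x+\tfrac12\ln P,
\]
where $\ddot P+2(n_2-n_1)\dot P=2(n-1)(n_1-1)(n_2-1)P$.

\smallskip
{\rm(vii)} $n=2k+1$, $n_1=n_2=k\geq2$, $m=-k$, $\rho=\frac1{n-2}$, $\kappa_1=\kappa_2=0$ and
\[
g=ds^2+(e^sv)^{1/k}g_1+(e^{-s}v)^{1/k}g_2,\qquad f=\ln v,\qquad v=\cosh s\ \text{ or }\ v=\sinh s .
\]

{\rm(viii)} $n=2k+1$, $n_1=n_2=k\geq3$, $m=\frac{3k-1}{k-3}$, $\rho=\frac{k-1}{2k(k-2)}$ and
\[
g=\frac{dx^2}{(k-1)^2x^2(1-x)^2\dot G}+|1-x|^{-\frac2{k-1}}g_1+|x|^{-\frac2{k-1}}g_2,\qquad
\dot f=\frac{k(3k-1)G}{(k-1)^2x(1-x)\dot G},
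\]
where $k(k+1)G=\kappa_2q(x)-\kappa_1q(1-x)$ and $q(x)=x|x|^{\frac2{k-1}}\big(k-(k-1)x\big)$.

\smallskip
{\rm(ix)} $n=4k+1$, $n_1=\dots=n_4=k\geq2$, $m=1-3k$, $\rho=0$, $(\kappa_1,\dots,\kappa_4)=(0,0,1,-1)$, $f=(3k-1)\ln\sinh2s$ and
\[
g=ds^2+\sinh s\cosh s\,\big(\cosh^2s\;g_1+\sinh^2s\;g_2+e^{2s}g_3+e^{-2s}g_4\big).
\]

{\rm(x)} $m=2-n$, $g=u^{-2}\hat g$ and $f=(2-n)\ln u$, where $\hat g=g_0+\sum_{i=1}^lh_i^2g_i$ on $M_0\times N_1\times\dots\times N_l$, with $l\geq0$ and $n_i\geq4$. Here $(M_0,g_0)$ has positive dimension and constant curvature $\kappa$, and $h_i,u$ are positive functions on $M_0$ with
\begin{gather}
\nabla dh_i=-\kappa h_ig_0,\quad \la\nabla h_i,\nabla h_j\ra=-\kappa h_ih_j\ \ (i\neq j),\quad \kappa_i=(n_i-1)(|\nabla h_i|^2+\kappa h_i^2),\label{xa}\\
(n-1)\kappa u^2+u\Delta_{\hat g}u-|\nabla u|_{\hat g}^2=\rho(n-1)\big(n\kappa u^2+2u\Delta_{\hat g}u-n|\nabla u|^2_{\hat g}\big)+\lambda.\label{xb}
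\end{gather}

Conversely, wherever the formulas define a Riemannian metric and a smooth function, each of these pairs has harmonic Weyl curvature and is $(m,\rho)$-quasi-Einstein for some $\lambda$. If $m\neq2-n$, the dense set contains all regular points of $f$.
\end{theorem}

Types (i)--(iv) are the $n$-dimensional forms of the metrics in \cite{Sh}; see \cite{CLS} for $\rho=0$, $m>1$. Type (v) with $ab=0$ consists of vacuum static spaces with harmonic curvature, which were classified in \cite{KS,L2,K3}. As far as we know, (v) with $ab\neq0$, the families (vi)--(ix) and the classification for $m=2-n$ are new. For $n=4$, the theorem shows that the values $\rho=\frac14,\frac16$ and $m=-1$ excluded in \cite{Sh} bring no new type. The metrics (ix) have five distinct Ricci eigenvalues on a dense set, so the eigenvalue bound of \cite{CLS} does not extend to all $m$.

When $m\neq2-n$ we divide the problem, as in \cite{K1,Sh}, according to the number $r$ of distinct principal curvatures of a level set of $f$. If $r\geq3$, the main difficulty is to show that the level sets split, since a Codazzi tensor with constant eigenvalues need not be parallel. We turn (\ref{qe}) into an identity between rational functions and compare its poles with a Bochner inequality on the leaves of the eigendistributions. If $r=2$, we reduce to a polynomial system of differential equations and integrate it. When $m=2-n$, a similar computation on leaves splits the Weyl tensor of the conformally related Einstein metric.

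\begin{cor}\label{complete}
In Theorem \ref{main}, suppose that $M$ is complete without boundary and $m\notin\{1,2-n\}$. Then the only possible types are {\rm(i)}, {\rm(ii)}, {\rm(iii)}, type {\rm(vii)} with $v=\cosh s$, and type {\rm(viii)} with $k=3$. The last two do occur on complete manifolds.
\end{cor}

Section 2 contains the basic equations and a lemma on Codazzi tensors. Sections 3 and 4 deal with $r\geq3$ and $r=2$, and Section 5 with $m=2-n$. The proofs are assembled in Section 6.

\section{$(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=\la R(X,Y)Z,U\ra$, and we identify symmetric $2$-tensors with endomorphisms. Put
\[
\nu=n-1,\qquad \delta=1+(n-2)\mu ,
\]
so that $\delta=0$ exactly when $m=2-n$. Until we impose $\Lambda=\rho R+\lambda$, the function $\Lambda$ in (\ref{qe}) is arbitrary. The Weyl tensor is harmonic if and only if $A=Rc-\frac R{2\nu}g$ is a Codazzi tensor, that is, $d^\nabla A=0$. With $\psi=\Lambda-\frac R{2\nu}$, equation (\ref{qe}) reads $\nabla df=\mu\,df\otimes df-A+\psi g$. Hence
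\begin{equation}\label{basic}
R(X,Y)\nabla f=\mu\big(df(Y)\nabla_X\nabla f-df(X)\nabla_Y\nabla f\big)+d\psi(X)Y-d\psi(Y)X-d^\nabla A(X,Y).
\end{equation}

Versions of the next lemma appear in \cite{K1,Sh,L1,CLS}. The proof below needs neither analyticity nor a condition on $\rho$.

\begin{lemma}\label{level}
Assume (\ref{qe}), $d^\nabla A=0$ and $\delta\neq0$. Near a regular point of $f$ we have $g=ds^2+g_s$ on $I\times\Sigma$, and $f,\Lambda$ depend only on $s$. The shape operator $S=\nabla\partial_s$ is a Codazzi tensor on each $(\Sigma,g_s)$. Its distinct eigenvalues $\zeta_1,\dots,\zeta_r$ depend only on $s$, and its eigenspaces $E_i\subset T\Sigma$ are independent of $s$. Moreover $g_s=h_i(s)^2g_{s_0}$ on $E_i$, where $h_i'/h_i=\zeta_i$, and the Ricci tensor of $g_s$ acts on $E_i$ as a scalar $K_i(s)$. With $n_i=\dim E_i$, $H=\sum n_i\zeta_i$, $\alpha=-\mu f'$ and some function $\beta(s)$,
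\begin{align}
\zeta_i'+\zeta_i^2&=\alpha\zeta_i+\beta,\label{ric}\\
\Lambda&=-\alpha H-\nu\beta+f''-\mu f'^2,\label{rad}\\
\Lambda&=K_i-\alpha\zeta_i-\beta+\zeta_i(\zeta_i-H+f').\label{tan}
\end{align}
Conversely, if $g=ds^2+\sum h_i(s)^2g_i$ and $f(s)$ satisfy (\ref{ric})--(\ref{tan}) with $K_i=\kappa_i/h_i^2$, then (\ref{qe}) holds and $d^\nabla A=0$.
\end{lemma}

\begin{proof}
Let $X\perp\nabla f$. Setting $Y=\nabla f$ in (\ref{basic}) and pairing with $\nabla f$ gives $d\psi(X)=-\mu\nabla df(X,\nabla f)$. The trace of (\ref{basic}) then gives $Rc(X,\nabla f)=(n-2)\mu\nabla df(X,\nabla f)$, whereas (\ref{qe}) gives $Rc(X,\nabla f)=-\nabla df(X,\nabla f)$. Since $\delta\neq0$, all these quantities vanish. So $|\nabla f|$ and $\psi$ are locally functions of $f$, and $g=ds^2+g_s$ with $f=f(s)$.

For $X,Y$ tangent to $\Sigma$, (\ref{basic}) now says
\[
R(X,Y)\partial_s=0,\qquad R(X,\partial_s)\partial_s=-(\alpha S+\beta)X,\qquad \beta=\psi'/f'.
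\]
Thus $S$ is Codazzi on each level set and $\nabla_{\partial_s}S+S^2=\alpha S+\beta$. Modulo functions of $s$, we have $Rc(\partial_s,\partial_s)\equiv\mu f'\tr S$, $A(\partial_s,\partial_s)\equiv0$ and $\tr A\equiv-f'\tr S$. As $Rc=A+\frac{\tr A}{n-2}g$, it follows that $\delta f'\tr S\equiv0$. So $\tr S$, $R$ and $\Lambda$ depend only on $s$. By induction so does every $\tr S^j$, because $(\tr S^j)'=j\tr(-S^{j+1}+\alpha S^j+\beta S^{j-1})$.

By uniqueness for the Riccati equation, the eigenspaces of $S$ are parallel along the $s$-lines, and the eigenvalues solve (\ref{ric}) and never meet. A field with $[\partial_s,X]=0$ satisfies $\nabla_{\partial_s}X=SX$, which gives the statements on $E_i$ and $g_s$. By the Gauss equation, (\ref{rad}) and (\ref{tan}) are the normal and tangential parts of (\ref{qe}).

In the converse, (\ref{qe}) holds for the same reason. Then (\ref{basic}) and (\ref{ric}) give $d^\nabla A(X,Y)=0$ and $d^\nabla A(X,\partial_s)=(f'\beta-\psi')X$ for $X,Y$ tangent to $\Sigma$. Since $d^\nabla A$ is trace-free, it vanishes.
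\end{proof}

Let $B$ be a Codazzi tensor whose eigenvalues have constant multiplicities. We use two facts due to Derdzi\'nski and Derdzi\'nski--Shen \cite{DS}; see \cite[Chapter 16]{Be}.

\smallskip
(C1) Each eigendistribution $E$ is integrable with totally umbilical leaves. If $\dim E\geq2$, its eigenvalue is constant on the leaves.

(C2) For any eigendistributions $E,E'$, possibly equal, the curvature operator preserves $E\wedge E'$.

\begin{lemma}\label{leaf}
Let $E$ be an eigendistribution of $B$ whose eigenvalue $p$ is constant on its leaves, and let $\eta$ be their mean curvature vector. Define endomorphisms of $E^\perp$ by
\[
\Psi=\big((B-p)|_{E^\perp}\big)^{-1},\qquad \Gamma Z=(\nabla_Z\eta)^\perp-\la\eta,Z\ra\eta .
\]
Then $\eta=-\Psi\nabla p$ and the normal connection of each leaf is flat. With derivatives of $\Psi$ taken on the leaf, for $X,Y\in E$ and $Z\in E^\perp$,
\begin{align}
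(\nabla_X\Psi)\Psi^{-1}Z&=(\nabla_ZX)^\perp,\label{dpsi}\\
(\nabla^2_{X,Y}\Psi)\Psi^{-1}Z&=(R(X,Z)Y)^\perp+\la X,Y\ra\Gamma Z.\label{ddpsi}
\end{align}
If $\dim E\geq2$, then $\eta$ and $(\Gamma+|\eta|^2)\Psi$ are parallel along the leaves for the normal connection.
\end{lemma}

\begin{proof}
Locally $E^\perp$ is spanned by sections $Z$ with $[X,Z]\in E$ for all sections $X$ of $E$. For these, $(\nabla_ZX)^\perp=\nabla_X^\perp Z$. The Codazzi equation $\nabla_X(BZ)-\nabla_Z(pX)=p[X,Z]$ becomes
\[
\nabla_X\big((B-p)Z\big)=Z(p)X .
\]
So $\Psi^{-1}Z$ is $\nabla^\perp$-parallel. This proves flatness, the formula for $\eta$, and (\ref{dpsi}). Equation (\ref{ddpsi}) follows from
\begin{align*}
(\nabla_X\nabla_ZY)^\perp&=\nabla_X^\perp\nabla_Y^\perp Z+\la X,\nabla_ZY\ra\eta,\\
(\nabla_Z\nabla_XY)^\perp&=\nabla^\perp_{(\nabla_XY)^E}Z+(Z\la X,Y\ra)\eta+\la X,Y\ra(\nabla_Z\eta)^\perp,\\
(\nabla_{[X,Z]}Y)^\perp&=-\big(\la X,Y\ra\la\eta,Z\ra+\la\nabla_ZX,Y\ra\big)\eta .
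\end{align*}
Let $\dim E\geq2$. For orthonormal $X,Y\in E$, the Codazzi equation of a leaf and (C2) give $\nabla^\perp_X\eta=(R(X,Y)Y)^\perp=0$. Hence $\nabla_X\eta=-|\eta|^2X$. Since $\la X,\nabla_Z\eta\ra=-X\la Z,\eta\ra$, we have $(\nabla_X\nabla_Z\eta)^\perp=\nabla^\perp_X(\Gamma Z)$. Therefore $(R(X,Z)\eta)^\perp=\nabla_X^\perp(\Gamma Z+|\eta|^2Z)$, and the left side is zero by (C2).
\end{proof}

In particular, if $p$ is constant and $\nabla\Psi=0$ on all leaves, then $E$ is parallel.

\section{$(m,\rho)$-quasi-Einstein manifolds with $r\geq3$}

In this section we are in the setting of Lemma \ref{level} with $r\geq3$. We shall show that $(g,f)$ is of type (ix). The first step is a change of variable that makes the $h_i$ linear up to a common factor. A related device is used in \cite{Ho} for metrics already known to be multiply warped products.

Choose $s_0$ slightly larger than the value of $s$ at the given point. Put $B=S(s_0)$ and $p_i=\zeta_i(s_0)$. Let $x,y$ solve $h''=\alpha h'+\beta h$ with $(x,x')=(1,0)$ and $(y,y')=(0,-1)$ at $s_0$. We work on an interval $s<s_0$ where $y>0$, and set
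\[
w=x'y-xy',\qquad t=\frac xy,\qquad F=\frac{w^2}{y^2},\qquad u_i=\frac1{t-p_i}.
\]
Then $w'=\alpha w$ and $t'=F/w>0$, so we may use $t$ as the variable. By (\ref{ric}), $h_i=y(t-p_i)$.

For a function $P(t)$ we write
\[
P_j=Pu_j-\tfrac12\dot P,\qquad P_*=\sum_jn_jP_j,\qquad \dis_P=\tfrac14\dot P^2-\tfrac12P\ddot P .
\]
Suppose $P$ is a polynomial of degree at most two. Then $4\dis_P$ is its discriminant. Let $P(\cdot,\cdot)$ be its polar form, which is symmetric, affine in each variable and satisfies $P(t,t)=P(t)$. Taylor's formula gives
\begin{equation}\label{polar}
P_j=P(t,p_j)u_j=P(p_j)u_j+\tfrac12\dot P(p_j),\qquad P\cdot P(p_i,p_j)u_iu_j=P_iP_j-\dis_P .
\end{equation}
For a set $J$ of indices and $i\in J$, put
\[
c_i^J(P)=\sum_{j\in J\setminus\{i\}}n_j\frac{P(p_i,p_j)}{p_i-p_j}.
\]
We omit $J$ when it is $\{1,\dots,r\}$. Since $Pu_iu_j=(P_i-P_j)/(p_i-p_j)$, (\ref{polar}) implies
\begin{equation}\label{add}
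\sum_{i\neq j\in J}n_in_jP_iP_j=2\sum_{i\in J}n_ic_i^J(P)P_i+\dis_P\sum_{i\neq j\in J}n_in_j .
\end{equation}
The equations $c_i(P)=0$ have the form of Cartan's identity for isoparametric hypersurfaces, and the following is Cartan's argument.

\begin{lemma}\label{cartan}
If $c_i^J(P)=0$ for all $i\in J$, and $P(p_i)\neq0$ for at least two $i\in J$, then $\dis_P\neq0$.
\end{lemma}

\begin{proof}
Otherwise $P=\pm\ell^2$ with $\ell$ affine. Indices with $\ell(p_j)=0$ contribute nothing, so we discard them. Take an affine $\tilde\ell$ independent of $\ell$ and put $q_j=\tilde\ell(p_j)/\ell(p_j)$. Then $c_i^J(P)$ is a nonzero multiple of $\sum_{j\neq i}n_j/(q_i-q_j)$, which is positive when $q_i$ is largest.
\end{proof}

Let $\mathcal R_jX=\sum_aR^\Sigma(X,e_a)e_a$, where $R^\Sigma$ is the curvature of $g_{s_0}$ and $e_a$ runs over an orthonormal basis of $E_j$.

\begin{lemma}\label{rational}
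The function $F$ is a polynomial of degree at most two. There is a polynomial $Q$ of degree at most two such that $\mathcal R_j$ acts on $E_i$ as the constant $\kappa_{ij}$, where
\begin{equation}\label{kij}
\kappa_{ij}=n_jQ(p_i,p_j)\quad(i\neq j),\qquad \kappa_{ii}=n_iQ(p_i)-F(p_i).
\end{equation}
The polynomial $D=F-Q$ satisfies $D_*=\delta wf'\neq0$ and, with $\epsilon=\mu/\delta$,
\begin{equation}\label{key}
\sum_jn_jF_jD_j=\epsilon D_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $s$, the tensor $T=x-yB$ is Codazzi for $g_{s_0}$ and $g_s=g_{s_0}(T\cdot,T\cdot)$. So $g_s$ has Levi-Civita connection $T^{-1}\nabla T$ and curvature $T^{-1}R^\Sigma(\cdot,\cdot)T$. Hence $\sum_jh_j^{-1}\mathcal R_jX=h_iK_iX$ for $X\in E_i$. The functions $1/h_j$ are linearly independent. Therefore $\mathcal R_j$ acts on $E_i$ as a constant $\kappa_{ij}$, and
\[
w^2K_i=Fu_i\sum_j\kappa_{ij}u_j,\qquad n_i\kappa_{ij}=n_j\kappa_{ji}.
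\]

Put $v=wf'$. Then $w\zeta_i=F_i-\mu v$. Using $w^2(P/w)'=F\dot P+\mu vP$ and $F\dot F_i=\dis_F-F_i^2$, we find
\[
w^2(\zeta_i'+\zeta_i^2)=\dis_F-\mu F\dot v-\mu vF_i,\qquad w^2(f''-\mu f'^2)=F\dot v .
\]
With $z=\delta v$, the difference of (\ref{tan}) and (\ref{rad}) becomes
\begin{equation}\label{master}
Fu_i\sum_j\kappa_{ij}u_j+F_i(F_i-F_*+z)+(\nu-1)\dis_F=F\dot z+\epsilon z^2 .
\end{equation}
Dividing by $Fu_i$, we see that $\sum_j\kappa_{ij}u_j+Fu_i$ is, for each $t$, an affine function of $p_i$. So whenever $\sum b_i=\sum b_ip_i=0$,
\begin{equation}\label{bb}
\sum_j\Big(\sum_ib_i\kappa_{ij}+Fb_j\Big)u_j=0 .
\end{equation}
Take $b\neq0$ supported on three indices $i,j,l$. Then $\sum b_ju_j$ is a nonzero multiple of $u_iu_ju_l$. Hence $F$ is rational, $F=O(t^2)$ at infinity, and its finite poles lie among the remaining $p$'s. The three indices are arbitrary, so $F$ is a polynomial of degree at most two.

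The residues of (\ref{bb}) now show that the symmetric matrix $(\kappa_{ij}/n_j)+\operatorname{diag}(F(p_j)/n_j)$ annihilates every such $b$. It therefore has the form $(Q(p_i,p_j))$, which is (\ref{kij}).

Insert (\ref{kij}) into (\ref{master}), using $F\cdot F(p_i)u_i^2=F_i^2-\dis_F$ and $Q(p_i,p_j)u_iu_j=Q_ju_i+\frac12(\ddot Q-\dot Qu_j)$. We obtain
\[
F_i(z-D_*)+\sum_jn_j\Big[\tfrac12\dot FQ_j+\tfrac12F(\ddot Q-\dot Qu_j)+\dis_F\Big]=F\dot z+\epsilon z^2 .
\]
The $F_i$ are distinct, so $z=D_*$. The bracket equals $F\dot D_j+F_jD_j$, and (\ref{key}) follows.
\end{proof}

\begin{lemma}\label{split}
We have $Q=0$. Locally $(\Sigma,g_{s_0})$ is a product of Einstein manifolds tangent to the $E_i$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{leaf} on $(\Sigma,g_{s_0})$ with $E=E_i$. Here $\eta=0$, the leaves have Ricci curvature $\kappa_{ii}$, and $\Psi=(p_j-p_i)^{-1}$ on $E_j$. By (\ref{ddpsi}) and (\ref{kij}), the Laplacian of $\Psi$ on a leaf is
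\[
\Delta\Psi=-\mathcal R_i\Psi=-n_i\big(Q(p_i)\Psi+\tfrac12\dot Q(p_i)\big).
\]
Since $\tr\Psi$ is constant, the trace of this equation gives
\begin{equation}\label{ci}
0=c_i(Q)=Q(p_i)\sum_{j\neq i}\frac{n_j}{p_i-p_j}-\frac{\nu-n_i}2\dot Q(p_i).
\end{equation}
The trace-free part $\Psi^\circ$ has constant norm, which is nonzero because $r\geq3$. As $\Delta\Psi=\Delta\Psi^\circ=-n_iQ(p_i)\Psi^\circ$, we get
\begin{equation}\label{norm}
|\nabla\Psi|^2=n_iQ(p_i)|\Psi^\circ|^2 .
\end{equation}
This is again constant. We now argue as in Lichnerowicz's eigenvalue estimate. The normal bundle is flat, so Bochner's formula gives
\begin{equation}\label{boch}
F(p_i)|\nabla\Psi|^2=|\nabla^2\Psi|^2\geq\frac{|\Delta\Psi|^2}{n_i}=Q(p_i)|\nabla\Psi|^2 .
\end{equation}

Suppose $Q\neq0$. Then $\dis_Q\neq0$: otherwise $Q$ has at most one root, and Lemma \ref{cartan} is contradicted. So $Q$ has no double root, and (\ref{ci}) gives $Q(p_i)\neq0$. By (\ref{norm}) and (\ref{boch}),
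\[
Q(p_i)>0,\qquad D(p_i)\geq0\qquad\text{for all }i.
\]
Equation (\ref{key}) is an identity between rational functions. By (\ref{polar}), its double and simple poles at $p_i$ give
\begin{equation}\label{poles}
FD=\epsilon n_iD^2,\qquad \tfrac12(F\dot D+\dot FD)=\epsilon D\big(n_i\dot D+2c_i(D)\big)\qquad\text{at }p_i .
\end{equation}
Let $\Omega=\dot DQ-D\dot Q=\dot DF-D\dot F$. By (\ref{ci}), $2c_i(D)=-(\nu-n_i)\Omega/Q$ at $p_i$. If $D(p_i)=0$, then (\ref{poles}) gives $\dot D(p_i)=0$, so $\Omega(p_i)=0$. If $D(p_i)>0$, then $\epsilon D=F/n_i$ at $p_i$, and (\ref{poles}) gives
\[
\Omega\cdot\big(n_iQ-2(\nu-n_i)F\big)=0\qquad\text{at }p_i .
\]
Here $F>Q>0$, so $\Omega(p_i)\neq0$ forces $n_i>\frac23\nu$. Thus the set $J=\{i:\Omega(p_i)=0\}$ omits at most one index. For $i\in J$ we have $D(p_i,\cdot)=\gamma_iQ(p_i,\cdot)$, where $\gamma_i=D(p_i)/Q(p_i)$.

Suppose the $\gamma_i$ are pairwise distinct. By symmetry of the polar forms, $Q(p_i,p_j)=0$ for distinct $i,j\in J$. Fix $i\in J$. At most one term of $c_i(Q)$ remains, and it vanishes by (\ref{ci}). So the affine function $Q(p_i,\cdot)$ has $r-1\geq2$ zeros, contrary to $Q(p_i)>0$.

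Hence two of the $\gamma_i$ agree. Then $D=\gamma Q$, and $\gamma>0$ since $D\neq0$. By (\ref{poles}), $1+\gamma=\epsilon\gamma n_j$ for all $j$, so (\ref{key}) reads $\sum n_j^2Q_j^2=Q_*^2$. Now (\ref{add}) and (\ref{ci}) give $\dis_Q=0$, a contradiction.

So $Q=0$. By (\ref{norm}) and Lemma \ref{leaf}, every $E_i$ is parallel. The factors are Einstein by (\ref{kij}).
\end{proof}

\begin{prop}\label{three}
In the setting of Lemma \ref{level}, if $r\geq3$, then $n,m,g,f$ are as in {\rm(ix)}. Conversely, the pairs {\rm(ix)} have harmonic Weyl curvature and satisfy (\ref{qe}) with $\Lambda=-4$. They are $(m,\rho)$-quasi-Einstein exactly for $\rho=0$.
\end{prop}

\begin{proof}
By Lemma \ref{split}, (\ref{key}) reads $\sum n_jF_j^2=\epsilon F_*^2$. Let $J=\{j:F(p_j)\neq0\}$ and $l=|J|\geq r-2$. The double poles show that $n_j=k:=1/\epsilon$ for all $j\in J$. For $i\notin J$, the function $F_i$ is a constant with $F_i^2=\dis_F$. Put $a=\sum_{i\notin J}n_iF_i$ and $n_0=\sum_{i\notin J}n_i$. By (\ref{add}), our identity becomes
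\[
kn_0\dis_F=2k\sum_{j\in J}\big(c_j^J(F)+a\big)F_j+k^2l(l-1)\dis_F+a^2 .
\]
The functions $1$ and $F_j$ $(j\in J)$ are linearly independent, and $\sum_Jc_j^J(F)=0$ by antisymmetry. Hence $a=0$ and all $c_j^J(F)=0$. If $\dis_F=0$, then $l\geq r-1\geq2$, contrary to Lemma \ref{cartan}. So $\dis_F\neq0$ and $n_0=kl(l-1)$. As $r\geq3$, this forces $l\geq2$ and $n_0>0$. Since $a=0$, exactly two indices lie outside $J$, say $1$ and $2$, and $n_1=n_2$, $F_1=-F_2$.

For $j\in J$ let $q_j=(p_j-p_1)/(p_j-p_2)$. The equation $c_i^J(F)=0$ becomes
\[
\sum_{j\in J\setminus\{i\}}\frac{q_i^2-q_j^2}{(q_i-q_j)^2}=0 .
\]
Taking $|q_i|$ largest, we get $q_j=-q_i$ for every other $j$. So $J=\{3,4\}$ and all four multiplicities equal $k$. Now $n=4k+1$ and $\mu/\delta=1/k$ give $m=1-3k$. Also $k\geq2$, because $\kappa_{33}=-F(p_3)\neq0$.

Since $F(p_3,p_4)=0$, (\ref{polar}) gives $F_3F_4=\dis_F=F_1^2$. Moreover $w\alpha=-\epsilon F_*=-F_3-F_4$ and $\zeta_i=\alpha+F_i/w$. Hence the functions $\xi_i=\zeta_i-\frac\alpha2$ satisfy
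\[
\xi_3=-\xi_4,\qquad \xi_1+\xi_2=\alpha,\qquad \xi_1\xi_2=\xi_3^2 .
\]
By (\ref{ric}), $\xi_i'+\xi_i^2$ is independent of $i$. So $\xi_3$ is a nonzero constant, and after scaling $\xi_i'=1-\xi_i^2$. After translating or reversing $s$ and relabeling,
\[
(\xi_1,\dots,\xi_4)=(\tanh s,\coth s,1,-1),\qquad \alpha=2\coth2s,\qquad s>0.
\]
Integration gives the warping functions and the potential in (ix).

For these functions $\alpha'=4-\alpha^2$ and $H=3k\alpha$. Thus (\ref{ric}) holds with $\beta=3-\frac34\alpha^2$, and (\ref{rad}) says $\Lambda=-4$. Equation (\ref{tan}) says $K_i=-(\xi_i-\tanh s)(\xi_i-\coth s)$, that is, $(\kappa_1,\dots,\kappa_4)=(0,0,1,-1)$. The converse now follows from Lemma \ref{level}. Finally, the trace of (\ref{qe}) gives $R=-4n+m(4+3k\alpha^2)$, which is not constant. So $\Lambda-\rho R$ is constant only for $\rho=0$.
\end{proof}

\section{$(m,\rho)$-quasi-Einstein manifolds with $r=2$}

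Let $r=2$ in Lemma \ref{level}. On a level set, the tensor $\Psi$ of Lemma \ref{leaf} is a constant multiple of the identity, so $E_1$ and $E_2$ are parallel. Thus $g=ds^2+h_1^2g_1+h_2^2g_2$ with Einstein fibers and $\zeta_1\neq\zeta_2$. We put
\[
\phi=-f',\qquad \sigma=\zeta_1+\zeta_2,\qquad \omega=\zeta_1\zeta_2,\qquad L=H+(1+\mu)\phi,
\]
so that $\alpha=\mu\phi$. We define $\theta$ and $\chi$ by
\[
\phi'=(\sigma-\alpha)\phi+\nu\theta,\qquad \chi=(1-\mu)\theta .
\]

\begin{lemma}\label{system}
Equations (\ref{ric})--(\ref{tan}), with $K_i=\kappa_i/h_i^2$, hold for some $\beta$ and $\Lambda$ if and only if
\begin{align}
\zeta_i'&=(\alpha-\sigma)\zeta_i+2\omega-\chi\qquad(i=1,2),\label{zeta}\\
\frac{\kappa_1}{h_1^2}-\frac{\kappa_2}{h_2^2}&=(\zeta_1-\zeta_2)(L-\sigma).\label{kappa}
\end{align}
In that case
\begin{equation}\label{theta}
\theta'=\phi(\chi-4\omega)-\theta(\sigma+H),
\end{equation}
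and $\Lambda'=2\phi(\chi-2\omega)$, $R'=2\nu\phi(\chi-3\omega)$.
\end{lemma}

\begin{proof}
With $T=\beta+\Lambda$, equation (\ref{tan}) is $h_i^2(\zeta_i^2-L\zeta_i-T)=-\kappa_i$. The two equations define the same $T$ exactly when (\ref{kappa}) holds. Assume this and (\ref{ric}). Differentiation gives
\[
(L-2\alpha)\zeta_i^2+(L'+\alpha L+2\Lambda)\zeta_i+T'+\beta L=0\qquad(i=1,2).
\]
Since $\zeta_1\neq\zeta_2$,
\begin{equation}\label{vieta}
L'+\alpha L+2\Lambda+(L-2\alpha)\sigma=0,\qquad T'+\beta L=(L-2\alpha)\omega .
\end{equation}
The right side of (\ref{rad}) is $\Lambda_0=-\alpha H-\nu\beta-\phi\sigma-\nu\theta$. As $H'=(\alpha-\sigma)H+\nu(\omega+\beta)$, the first equation of (\ref{vieta}) reads
\[
\nu(\omega-\beta-\chi)+2(\Lambda-\Lambda_0)=0 .
\]
So (\ref{rad}) is equivalent to $\beta=\omega-\chi$, and (\ref{ric}) with this $\beta$ is (\ref{zeta}). This proves the equivalence.

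Using also the trace of (\ref{qe}), we now have
\begin{gather*}
\Lambda=-\phi(\sigma+\mu H)-\nu(\omega+\mu\theta),\qquad T=-\phi(\sigma+\mu H)-(\nu-1)\omega-\delta\theta,\\
R=n\Lambda+\phi(\sigma+H)+\nu\theta,
\end{gather*}
while (\ref{zeta}) gives
\[
\omega'=2\alpha\omega-\chi\sigma,\qquad(\phi\sigma)'=\nu\theta\sigma+2\phi(2\omega-\chi),\qquad(\phi H)'=\nu\theta H+\nu\phi(2\omega-\chi).
\]
With these formulas, the second equation of (\ref{vieta}) becomes $\delta$ times (\ref{theta}). Differentiating $\Lambda$ and $R$ gives the last two assertions.
\end{proof}

Put $\tau=\nu\rho$. Since $\phi\neq0$, the function $\Lambda-\rho R$ is constant if and only if
\begin{equation}\label{rho}
(1-\tau)\chi=(2-3\tau)\omega .
\end{equation}
So we have to solve (\ref{zeta}), (\ref{kappa}) and (\ref{rho}). Note that (\ref{kappa}) determines both $\kappa_1$ and $\kappa_2$, because $h_1/h_2$ is not constant.

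\begin{lemma}\label{mone}
For $m=1$ the solutions are those of type {\rm(v)}. For $m\neq1$ the solutions with $\omega\equiv0$ are those of type {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $m=1$. Then $\chi=0$, and (\ref{zeta}) says $(h_ih_i')'=(\alpha+\sigma)h_ih_i'$. This means that each $h_ih_i'$ is a constant multiple of $e^{-f}h_1h_2$. Put $t=h_1/h_2$. An equivalent condition is that $ah_2^2+bh_1^2=1$ for some constants $a,b$ and that $h_2^2t'$ is a constant multiple of $e^{-f}$. With $F=(h_2t')^2$, this is the form of $g$ and $f$ in (v). We have $L-\sigma=\big(\ln(t^{n_1-1}h_2^\nu F)\big)'$, so (\ref{kappa}) is the stated equation for $F$. Finally, (\ref{rho}) says that $\tau=\frac23$ or $\omega\equiv0$, and the latter means $ab=0$.

Let $m\neq1$ and $\omega\equiv0$, say $h_2=1$ and $h_1=h$. Then (\ref{zeta}) says that $\theta=0$ and $h''=\alpha h'$, and (\ref{rho}) holds automatically. Equivalently, $c=f'\zeta_1$ is constant and $h''=-\mu ch$. Now (\ref{kappa}) gives the constants in (iii).
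\end{proof}

From now on $m\neq1$ and $\omega\not\equiv0$. By (\ref{rho}) we have $\tau\neq1$ and
\[
\chi=\gamma\omega,\qquad\text{where}\quad\gamma=\frac{2-3\tau}{1-\tau}\neq3,\quad \tau=\frac{\gamma-2}{\gamma-3}.
\]
Equations (\ref{zeta}) and (\ref{rho}) become
\begin{equation}\label{red}
\zeta_i'=(\alpha-\sigma)\zeta_i+(2-\gamma)\omega,\qquad \phi'=(\sigma-\alpha)\phi+\frac{\nu\gamma}{1-\mu}\,\omega .
\end{equation}
In particular $\omega'=(2\alpha-\gamma\sigma)\omega$, so $\omega$ has no zeros. Hence (\ref{theta}) reduces to the linear relation
\begin{equation}\label{lin}
C\phi+\gamma\sum_{i=1}^2(n_i+1-\gamma)\zeta_i=0,\qquad C=2\gamma\mu+(1-\mu)(4-\gamma).
\end{equation}
Since $\phi\neq0$ and $\mu\neq1$, we have $\gamma\neq0$.

\begin{lemma}\label{rhozero}
If $\rho=0$, the solutions are those of types {\rm(iv)} and {\rm(vi)}.
\end{lemma}

\begin{proof}
Here $\gamma=2$, and (\ref{lin}) says $L=\sigma$. So (\ref{kappa}) means $\kappa_1=\kappa_2=0$.

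Let $\mu\neq-1$. Then $\phi$ is a linear combination of $\zeta_1,\zeta_2$ with constant coefficients. So $\zeta_1$, $\zeta_2$, $\phi$ and $\sigma-\alpha$ all solve $y'=(\alpha-\sigma)y$. The second equation of (\ref{red}) becomes $\nu\omega=(\mu-1)(\sigma-\alpha)\phi$, and so $\sigma-\alpha\neq0$. After translating or reversing $s$, we get $\sigma-\alpha=1/s$, $\zeta_i=a_i/s$ and $\phi=a_0/s$ with $s>0$. The three relations in (iv) express $\sigma-\alpha=1/s$, $L=\sigma$ and the equation for $\omega$.

Let $\mu=-1$. Then $(n_1-1)\zeta_1+(n_2-1)\zeta_2=0$. As $\omega\neq0$ and $n\geq4$, we have $n_1,n_2\geq2$. Write $\zeta_1=(n_2-1)x'$, $\zeta_2=-(n_1-1)x'$ and $x'^2=P(x)$. The first equation of (\ref{red}) says $f'=\alpha=\sigma+x''/x'$, which gives $f$. The second says $(\alpha x')'=-\nu\omega x'$. Since $\alpha x'=\frac12\dot P+(n_2-n_1)P$, this is the equation for $P$ in (vi).
\end{proof}

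\begin{lemma}\label{rhononzero}
If $\rho\neq0$, the solutions are those of types {\rm(vii)} and {\rm(viii)}.
\end{lemma}

\begin{proof}
Now $\gamma\neq2$, so $(\ln|\zeta_1/\zeta_2|)'=(\gamma-2)(\zeta_1-\zeta_2)\neq0$. Hence $\zeta_1,\zeta_2$ satisfy no nontrivial homogeneous polynomial relation.

\smallskip
\emph{Case $C\neq0$.} By (\ref{lin}), $\phi=b_1\zeta_1+b_2\zeta_2$ with $b_i=-\gamma(n_i+1-\gamma)/C$. Differentiating and comparing with (\ref{red}), we get
\[
2\phi(\sigma-\mu\phi)=\Big((2-\gamma)(b_1+b_2)-\frac{\nu\gamma}{1-\mu}\Big)\omega .
\]
The coefficients of $\zeta_i^2$ and of $\zeta_1\zeta_2$ give
\[
b_i(1-\mu b_i)=0,\qquad \gamma\Big(b_1+b_2+\frac\nu{1-\mu}\Big)=4\mu b_1b_2 .
\]
As $\phi\neq0$, $m$ is finite and some $b_i$ equals $m$. If the other is zero, then $m=2-n$, which is excluded. So $b_1=b_2=m$. It follows that $n_1=n_2=k$ and
\[
(m-1)(2-\gamma)=k\gamma,\qquad (m-1)(4-\gamma)+\gamma(k+3-\gamma)=0 .
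\]
Eliminating $m$ gives $(3-\gamma)(2k+2-\gamma)=0$. Thus $\gamma=2k+2$, $m=-k$ and $\rho=\frac1{n-2}$.

We have $\alpha=\sigma=L$, so $\kappa_1=\kappa_2=0$. The system (\ref{red}) says that $\zeta_1-\zeta_2$ is constant and $\sigma'=-4k\omega$. Normalize $\zeta_1-\zeta_2=1/k$. Then $f'=k\sigma$ satisfies $f''=1-f'^2$, and $f'^2\neq1$ because $\omega\neq0$. So we may take $f'=\tanh s$ or $f'=\coth s$, which is (vii).

\smallskip
\emph{Case $C=0$.} By (\ref{lin}), $n_1=n_2=k=\gamma-1$, and $k\geq3$ since $\gamma\neq3$ and $n\geq4$. This gives $\mu=\frac{k-3}{3k-1}$ and $\rho=\frac{k-1}{2k(k-2)}$. Put
\[
\xi=\zeta_1-\zeta_2,\qquad x=\frac{\zeta_1}\xi\notin\{0,1\},\qquad G=-\frac{k-1}{k(3k-1)}\,\phi\xi .
\]
Then (\ref{red}) is equivalent to $x'=(k-1)x(1-x)\xi$, $\ \dot G=\xi^2$ and
\begin{equation}\label{hyp}
(k-1)x(1-x)\ddot G+2(2x-1)\dot G+\frac{2k(k-3)}{k-1}G=0 .
\end{equation}
The first two equations give the formulas for $g$ and $\dot f$ in (viii). Substitution shows that $q(x)$ and $q(1-x)$ are independent solutions of (\ref{hyp}). The right side of (\ref{kappa}) equals $(k-1)(2x-1)\dot G-4kG$. This is $-k(k+1)/h_2^2$ for $G=q(x)$, and $-k(k+1)/h_1^2$ for $G=q(1-x)$. So (\ref{kappa}) holds exactly when $G$ is as in (viii).
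\end{proof}

Lemmas \ref{level} and \ref{system}--\ref{rhononzero} together give the following.

\begin{prop}\label{two}
Let $m\neq2-n$. An $(m,\rho)$-quasi-Einstein manifold with harmonic Weyl curvature is of one of the types {\rm(iii)--(viii)} near each regular point of $f$ at which $r=2$. Conversely, all these types are $(m,\rho)$-quasi-Einstein with harmonic Weyl curvature.
\end{prop}

\section{$(m,\rho)$-quasi-Einstein manifolds with $m=2-n$}

Let $m=2-n$, $u=e^{-f/(n-2)}$ and $\hat g=u^2g$. The conformal transformation laws \cite[1.159]{Be} show that (\ref{qe}) holds if and only if $Rc(\hat g)=\nu\kappa\hat g$ for a locally constant $\kappa$ and
\[
\Lambda=\nu\kappa u^2+u\Delta_{\hat g}u-|\nabla u|_{\hat g}^2 .
\]
In that case $R=\nu(n\kappa u^2+2u\Delta_{\hat g}u-n|\nabla u|_{\hat g}^2)$, so $\Lambda=\rho R+\lambda$ is (\ref{xb}). The tensors $d^\nabla A$ of $g$ and $\hat g$ differ by a nonzero multiple of the contraction of $W$ with $\nabla u$; see \cite{Ca}. Hence $g$ has harmonic Weyl curvature if and only if
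\begin{equation}\label{null}
W(\nabla u,\cdot,\cdot,\cdot)=0 .
\end{equation}

In the rest of this section all quantities refer to the Einstein metric $\hat g$, and we assume (\ref{null}) and $du\neq0$. We pass to an open dense set whenever we need a distribution to have constant rank. We have
\[
R(X,Y)Z=W(X,Y)Z+\kappa(\la Y,Z\ra X-\la X,Z\ra Y).
\]
So $W$ satisfies the second Bianchi identity, and by (\ref{null}) the tensor $B=\nabla du+\kappa u\hat g$ is Codazzi. Its eigenvalues need not be constant on the level sets of $u$.

\begin{lemma}\label{traces}
If $e_a$ is an orthonormal basis of an eigenspace of $B$, then $\sum_aW(e_a,\cdot,\cdot,e_a)=0$.
\end{lemma}

\begin{proof}
We use the splitting tensor, a standard tool for nullity distributions. Let $\cN=\{V:W(V,\cdot)=0\}$ and $\cC=\cN^\perp$. For a section $V$ of $\cN$, the Bianchi identity gives
\begin{equation}\label{bian}
(\nabla_VW)(X,Y)=-W(\nabla_XV,Y)-W(X,\nabla_YV).
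\end{equation}
Applying both sides to another section $V'$ of $\cN$, we get $\nabla_VV'\in\cN$. So $\cN$ is autoparallel. For $X\in\cC$ let $C_VX=(\nabla_XV)^\cC$, which is tensorial in $V$. Any $V\in\cN$ extends to a section with $\nabla_VV=0$ at the given point. At that point, $R(V,X)V=-\kappa|V|^2X$ gives
\[
\nabla_VC_V=-C_V^2-\kappa|V|^2 .
\]

For an endomorphism $P$ of $\cC$, put $W[P](Y,Z)=\sum_bW(Pe_b,Y,Z,e_b)$, where $e_b$ is an orthonormal basis of $\cC$. We claim that $W[C_V^j]=0$ for all $V$ and all $j\geq0$. For $j=0$ this says that $W$ is trace-free. Suppose it holds everywhere for exponents up to $j$. Differentiating $W[C_V^j]=0$ along $V$ and using (\ref{bian}), we get
\[
0=-(j+1)W[C_V^{j+1}](Y,Z)-W[C_V^j](\nabla_YV,Z)-j\kappa|V|^2W[C_V^{j-1}](Y,Z),
\]
and the claim follows.

Now take $V=\nabla u$. The symmetric tensor $\nabla du$ preserves $\cN$, hence also $\cC$, and it equals $C_V$ on $\cC$. The eigenprojections of $B$ are polynomials in $\nabla du$, which proves the lemma.
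\end{proof}

\begin{lemma}\label{blocks}
If $E$ is an eigendistribution of $B$, then $W(X,Z)=0$ for $X\in E$ and $Z\in E^\perp$.
\end{lemma}

\begin{proof}
By (C2), it suffices to show that $J_{X,Y}Z:=(W(X,Z)Y)^\perp$ vanishes for $X,Y\in E$. Let $e_1,\dots,e_k$ be an orthonormal basis of $E$. Lemma \ref{traces} gives $\sum_aJ_{e_a,e_a}=0$, which settles the case $k=1$.

Let $k\geq2$, and apply Lemma \ref{leaf} on a leaf of $E$. By (\ref{ddpsi}), $\Delta\Psi=k(\Gamma-\kappa)\Psi$, and the trace-free Hessian of $\Psi$ is $\Theta_{X,Y}=J_{X,Y}\Psi$. Put $c=\kappa+|\eta|^2$. Since $(\Gamma+|\eta|^2)\Psi$ is parallel, $\nabla\Delta\Psi=-kc\nabla\Psi$. By the Gauss equation and Lemma \ref{traces}, the leaf has Ricci curvature $(k-1)c$. Therefore
\[
\operatorname{div}\Theta=\frac{k-1}k\nabla\Delta\Psi+(k-1)c\nabla\Psi=0 .
\]
On the other hand, $\Psi$ is scalar on each of the other eigenspaces of $B$. So Lemma \ref{traces} gives $\tr(\Psi\Theta_{X,Y})=\tr(J_{X,Y}\Psi^2)=0$. Taking the divergence of this identity twice, we obtain
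\[
0=\sum_{a,b}\tr\big((\nabla^2_{e_a,e_b}\Psi)\Theta_{e_a,e_b}\big)=|\Theta|^2,
\]
because each $\Theta_{e_a,e_b}$ is symmetric. Hence $J=0$.
\end{proof}

We shall use Hiepko's decomposition theorem, in the form given in \cite{No}. Suppose $TM=\cD_0\oplus\dots\oplus\cD_l$ orthogonally. Suppose that for each $i\geq1$ the distribution $\cD_i^\perp$ is autoparallel, and $\cD_i$ is totally umbilical with mean curvature vector parallel in the normal bundle of its leaves. Then the metric is locally $g_0+\sum h_i^2g_i$, where the factors are tangent to the $\cD_i$ and the $h_i$ are functions on the first factor.

\begin{prop}\label{degenerate}
Near each point of an open dense subset of $\{du\neq0\}$, the metric $\hat g$ is a multiply warped product as in {\rm(x)} satisfying (\ref{xa}), and $u$ is a function on $M_0$. Conversely, every such $\hat g$ is Einstein, and every function on $M_0$ satisfies (\ref{null}).
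\end{prop}

\begin{proof}
For an eigendistribution $E$ of $B$, let $\cF_0$ be the span of the vectors $W(X,Y)U$ with $X,Y\in E$. By (C2) and Lemma \ref{blocks}, we have $\cF_0\subset E$, and $\cC$ is the sum of these spaces over all $E$. Moreover, for $X\in E$ the operator $W(X,Z)$ has image in $\cF_0$, and it vanishes if $Z\perp\cF_0$.

Suppose $\cF_0\neq0$. It carries a nonzero trace-free curvature tensor, so its rank is at least four. Let $\cF_{j+1}$ be spanned by $\cF_j$ and all $\nabla_XY$, where $X,Y$ are mutually orthogonal sections of $\cF_j$. By induction, $\cF_j\subset E\cap\ker du$. Indeed, $E$ is umbilical, and $du(\nabla_XY)=-\nabla du(X,Y)=0$ since $\nabla du$ is scalar on $E$. The sequence stabilizes at a distribution $\cD$. A bilinear map that vanishes on orthogonal pairs is a multiple of the metric. Hence $\cD$ is totally umbilical, with some mean curvature vector $\eta$.

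We claim that $\nabla_Z\cF_j\subset\cF_j$ for all $j$ and all sections $Z$ of $\cD^\perp$. For sections $X,Y$ of $E$, the Bianchi identity reduces to
\[
\nabla_Z\big(W(X,Y)\big)=W([Y,Z],X)+W([Z,X],Y).
\]
So $\nabla_Z(W(X,Y)U)\in\cF_0$, which is the case $j=0$. Assume the claim for $j$, and let $X\perp Y$ be sections of $\cF_j$. Then $R(Z,X)Y=0$, so
\[
\nabla_Z\nabla_XY=\nabla_X(\nabla_ZY)+\nabla_{\nabla_ZX}Y-\nabla_{\nabla_XZ}Y .
\]
The last term lies in $\cF_{j+1}$, because $\nabla_XZ+\la\eta,Z\ra X\in\cD^\perp$. For arbitrary sections $X',Y'$ of $\cF_j$ we have $\nabla_{X'}Y'\equiv\la X',Y'\ra\xi$ modulo $\cF_{j+1}$, for a fixed field $\xi$. So the sum of the first two terms is congruent to $(Z\la X,Y\ra)\xi=0$. This proves the claim.

It follows that $\cD^\perp$ is autoparallel. For $X,Y\in\cD$ we have $R(X,Y)Y\in\cD$, so $\eta$ is parallel in the normal bundle by the Codazzi equation. Let $\cD_1,\dots,\cD_l$ be the distributions obtained from the various $E$, and let $\cD_0$ be the orthogonal complement of their sum. Then $\nabla u\in\cD_0\subset\cN$. By Hiepko's theorem, $\hat g=g_0+\sum h_i^2g_i$, and $u$ is a function on the base $M_0$.

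The tensor $W$ is a sum of trace-free tensors supported on the individual fibers. So $g_0$ has constant curvature $\kappa$, and the mixed curvatures of $\hat g$ are those of constant curvature $\kappa$. These are the first two equations of (\ref{xa}). The Gauss equation of the fibers shows that $g_i$ is Einstein with the constant stated in (\ref{xa}).

Conversely, assume (\ref{xa}). The same formulas show that the curvature tensor of $\hat g$ is that of constant curvature $\kappa$ plus $\sum h_i^2W(g_i)$. Hence $\hat g$ is Einstein and $W$ annihilates $TM_0$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{complete}}

It remains to consider $r=1$ in Lemma \ref{level}. Then $g=ds^2+h^2g_1$ with $g_1$ Einstein. Equation (\ref{ric}) only defines $\beta$, while (\ref{rad}) and (\ref{tan}) become
\begin{equation}\label{one}
f''-\mu f'^2-(n-1)\frac{h''}h=\frac{\kappa_1-(n-2)h'^2}{h^2}-\frac{h''}h+\frac{f'h'}h=\rho R+\lambda,
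\end{equation}
where $R=(n-1)\big(\kappa_1-(n-2)h'^2-2hh''\big)/h^2$.

\begin{proof}[Proof of Theorem \ref{main}]
The union of $\{df\neq0\}$ and the interior of $\{df=0\}$ is open and dense. On the second set we have type (i). Consider the first set. If $m\neq2-n$, then $r=1$ gives (ii), $r=2$ gives (iii)--(viii) by Proposition \ref{two}, and $r\geq3$ gives (ix) by Proposition \ref{three}. If $m=2-n$, then Proposition \ref{degenerate} and the discussion leading to (\ref{null}) give (x) on an open dense subset. The converse statements are contained in Lemma \ref{level} and the three propositions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
In the types to be excluded, $\rho=0$ or $\rho>\frac1{n-1}$. For $\rho\notin\{\frac1n,\frac1{2(n-1)}\}$, the metric and the potential are real analytic in harmonic coordinates; see \cite[Lemma 2]{Sh} and \cite{CM}. So the restriction of $f$ to the complete geodesic extending an $s$-line is analytic on $\mathbb R$. It therefore suffices to show that in each of these models $f$ becomes unbounded at a finite value of $s$. This is clear for (iv), for (ix), and for (vii) with $v=\sinh s$.

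In (vi) we have $P=ae^{c_+x}+be^{c_-x}$ with $c_-<0<c_+$, and $e^{2f}=ae^{-c_-x}+be^{-c_+x}$. A zero of $P$ is simple, so it lies at finite distance, and $f\to-\infty$ there. If $P$ has no zero, then $a>0$ or $b>0$. Accordingly $x=+\infty$ or $x=-\infty$ lies at finite distance, and $f\to+\infty$ there.

In (viii) with $k\geq4$, we have $\mu\neq0$, and $e^{-\mu f}$ is a constant multiple of $h_1h_2\dot G^{1/2}$. Let $I$ be a maximal interval in $\mathbb R\setminus\{0,1\}$ on which $\dot G>0$. The function $\dot q$ vanishes at $0$ and at $x_0=\frac{k+1}{2k-2}\in(\frac12,1)$. It is positive between them and negative at $1$. Thus $\dot G(x_0)>0$ would force $\kappa_1>0$ and then $\dot G(0)<0$. So $I\neq(0,1)$.

If $I$ has a finite endpoint other than $0$ or $1$, this is a simple zero of $\dot G$ by (\ref{hyp}). It lies at finite distance, and $f$ is unbounded there. Otherwise $I$ is unbounded. The exponents of (\ref{hyp}) at infinity show that $\dot G$ is asymptotic to a multiple of $|x|^a$, with $a=\frac{k+1}{k-1}$ or $a=\frac{4-2k}{k-1}$. Since $a>-2$, this end lies at finite distance. Since $a\neq\frac4{k-1}$, $f$ is unbounded there.

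Finally, (vii) with $v=\cosh s$ and flat tori as fibers is complete. In (viii) take $k=3$, round fibers with $\kappa_1=\kappa_2=4$, and $0<x<1$. Then $\dot G=4x(1-x)$, so both ends lie at infinite distance. This is a complete $(\infty,\frac13)$-quasi-Einstein metric on $\mathbb R\times\mathbb S^3\times\mathbb S^3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BHS} V. Borges, M. A. R. M. Hor\'acio and J. P. dos Santos, Local structure of gradient almost Ricci solitons with harmonic Weyl tensor, arXiv:2510.13057.
\bibitem{CLS} H.-D. Cao, F. Li and J. Siene, Quasi-Einstein manifolds with harmonic Weyl curvature, arXiv:2511.22013.
\bibitem{Ca} G. Catino, Generalized quasi-Einstein manifolds with harmonic Weyl tensor, Math. Z. 271 (2012).
\bibitem{CM} G. Catino and L. Mazzieri, Gradient Einstein solitons, Nonlinear Anal. 132 (2016).
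\bibitem{DS} A. Derdzi\'nski and C.-L. Shen, Codazzi tensor fields, curvature and Pontryagin forms, Proc. London Math. Soc. 47 (1983).
\bibitem{HPW} C. He, P. Petersen and W. Wylie, On the classification of warped product Einstein metrics, Comm. Anal. Geom. 20 (2012).
\bibitem{Ho} M. A. R. M. Hor\'acio, Multiply warped products with harmonic Weyl tensor and zero radial Weyl curvature, arXiv:2609.09759.
\bibitem{HW} G. Huang and Y. Wei, The classification of $(m,\rho)$-quasi-Einstein manifolds, Ann. Global Anal. Geom. 44 (2013).
\bibitem{K1} J. Kim, On a classification of 4-d gradient Ricci solitons with harmonic Weyl curvature, arXiv:1604.02827.
\bibitem{K2} J. Kim, Classification of gradient Ricci solitons with harmonic Weyl curvature, arXiv:2307.12243.
\bibitem{K3} J. Kim, Vacuum static spaces with harmonic curvature, arXiv:2308.15924.
\bibitem{KS} J. Kim and J. Shin, Four-dimensional static and related critical spaces with harmonic curvature, Pacific J. Math. 295 (2018).
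\bibitem{L1} F. Li, Rigidity of complete gradient steady Ricci solitons with harmonic Weyl curvature, arXiv:2101.12681.
\bibitem{L2} F. Li, Vacuum static spaces with harmonic curvature, arXiv:2102.01280.
\bibitem{No} S. N\"olker, Isometric immersions of warped products, Differential Geom. Appl. 6 (1996).
\bibitem{Sh} J. Shin, On the classification of 4-dimensional $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature, arXiv:1606.01469.
\end{thebibliography}

\end{document}
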